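\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\RHom}{{\rm RHom}}
\newcommand{\End}{{\rm End}}
\newcommand{\HH}{{\rm HH}}
\newcommand{\Cone}{{\rm Cone}}
\newcommand{\ka}{\mathcal{A}}
\newcommand{\ki}{\mathcal{I}}
\newcommand{\kn}{\mathcal{N}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\kp}{\mathcal{P}}
\newcommand{\kq}{\mathcal{Q}}
\newcommand{\ks}{\mathcal{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sy}{{\mathfrak S}_2}
\renewcommand{\cong}{\simeq}

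\begin{document}

\title[Fano varieties of lines and Hilbert squares]{A short proof of Galkin's conjecture\\ on Fano varieties of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the derived category of the Fano variety of lines on any smooth cubic fourfold is equivalent to the Hilbert square of the Kuznetsov component. This contains the theorem of Bottini and Huybrechts on Fano varieties with a rational Lagrangian fibration; the general case is due to Kemboi and Segal. The argument has the outline used by Li Bassi for Gushel--Mukai fourfolds and reduces its main step to three identities in an algebra of dimension twelve.
\end{abstract}

\maketitle

A smooth cubic fourfold $X\subset\PP^5$ gives rise to two objects that resemble the Hilbert square of a K3 surface. The first is a variety, the hyperk\"ahler fourfold $F_X$ of lines in $X$. The second is a category. The Kuznetsov component
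$$\ka_X\coloneqq\langle\ko_X,\ko_X(1),\ko_X(2)\rangle^\perp\subset\Db(X)$$
behaves like the derived category of a K3 surface, and its Hilbert square is the equivariant category $\ka_X^{[2]}\coloneqq(\ka_X\boxtimes\ka_X)_{\Sy}$. Galkin predicted that the two agree, see \cite{BH} for the history.

\begin{conj}\label{conj}
There is an exact linear equivalence $\Db(F_X)\cong\ka_X^{[2]}$.
\end{conj}

\subsection{The conjecture for all cubics}
The main theorem of Bottini and Huybrechts \cite[Thm.\ 0.3 \& 2.1]{BH} confirms the conjecture for generic Fano varieties with a rational Lagrangian fibration, i.e.\ on a dense open subset of every Hassett divisor $\mathcal C_d$ with $d/2$ a square. Kemboi and Segal \cite{KS} then removed all hypotheses on $X$, and it is this stronger statement that we prove.

\begin{thm}\label{thm:main}
Conjecture \ref{conj} holds for every smooth complex cubic fourfold.
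\end{thm}

The cubic enters only through its family of lines, which satisfies the hypotheses of the following criterion. The term K3 category is explained in \S\,\ref{sec:conv}.

\begin{thm}\label{thm:crit}
Let $\ka\subset\Db(Y)$ be a K3 category and $M$ a projective hyperk\"ahler fourfold. Assume that the derived fibres $P_p$, $p\in M$, of an object $\kp\in\Db(M\times Y)$ lie in $\ka$ and satisfy:
\begin{enumerate}
\item[(i)] $\Hom^{\leq0}(P_p,P_q)$ is zero for $p\ne q$ and is $\CC\cdot{\rm id}$ for $p=q$.
\item[(ii)] The Kodaira--Spencer maps $T_pM\to\Hom^1(P_p,P_p)$ are bijective.
\end{enumerate}
Then there is a Fourier--Mukai equivalence $\Db(M)\cong\ka^{[2]}$.
\end{thm}

The proof starts from the obvious functor $\Phi\colon\Db(M)\to\ka^{[2]}$, which sends a point $p$ to $P_p\boxtimes P_p$. After a twist by a line bundle, $\Phi$ is fully faithful on $\ko_M^\perp$, but $\Phi(\ko_M)$ acquires an extra endomorphism $u$ of degree $-2$. If $h$ generates $H^2(M,\ko_M)$, then $uh$ is an idempotent up to a scalar. With $E$ its image, the equivalence is
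$$A\mapsto\Cone\big(H^\ast(M,A)\otimes E\to\Phi(A)\big).$$

\subsection{Comparison with the known proofs}
The argument in \cite{BH} passes through twisted K3 surfaces and twisted versions of three equivalences, due to Kawamata--Namikawa, Arinkin, and Bridgeland--King--Reid. The one in \cite{KS} uses matrix factorisations and a tilting object for a flop in dimension twelve.

The shortest proof we know of is that of Bati, Luo, and Thomas \cite{BLT}. They correct the square of a line by the projection of $\ko_\Delta(1)$ and check the Bondal--Orlov criterion. For this they use the rotation functor, compute the $\Sy$-action on $\HH^2(\ka_X)$ by the HKR isomorphism and on the self-extensions of a line by Koszul complexes, and prove a non-vanishing by means of Hochschild traces. None of these steps is needed here, because $E$ is a summand of an object whose morphisms are already known. In return, their correction term is more explicit than ours.

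The closest work is that of Li Bassi \cite[\S\,3]{LB} on Gushel--Mukai fourfolds. The plan of computing the adjunction kernel of $\Phi$, splitting $\Phi(\ko_M)$, and taking a cone is to be credited to him. Proposition \ref{prop:defect} is his Lemma 3.2 in our setting, with essentially the same proof. His splitting \cite[Lem.\ 3.3]{LB} covers all $\PP^n$-objects with $n\geq2$. It is obtained by proving an equivalence of stable module categories, deducing from it the simple modules of the endomorphism algebra, and lifting matrix units modulo the radical. The new ingredient of this note is Lemma \ref{lem:relations}, which replaces all of this, in the case at hand, by four multiplications and writes the idempotent down.

Exterior powers of universal families have also been studied by Krug \cite{Krug}. No result of \cite{BH,BLT,KS,Krug,LB} is used below.

\subsection{Conventions and background}\label{sec:conv}
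We work over $\CC$ and all functors are derived. We write $\Hom^i(A,B)=\Hom(A,B[i])$, and $\Hom^\ast$ and $\End^\ast$ for the sums over all degrees. The skyscraper sheaf of a point is $k(p)$. The Kodaira--Spencer map of $\kp$ is the map induced by its Fourier--Mukai functor on $T_pM=\Hom^1(k(p),k(p))$. We rely on the following standard facts.

\begin{enumerate}
\item[(a)] The variety $F_X$ is a projective hyperk\"ahler fourfold \cite{BD}. Of such a fourfold $M$ we only use that $\omega_M$ is trivial and that
$$R\coloneqq H^\ast(M,\ko_M)=\CC[h]/(h^3),\qquad\deg h=2.$$

\item[(b)] Let $Y$ be smooth projective and $\ka\subset\Db(Y)$ admissible. Then $\HH^\ast(\ka)$ is the graded endomorphism algebra of the kernel of the projection onto $\ka$. If $\HH^0(\ka)=\CC$, then $\ka$ is \emph{indecomposable}, i.e.\ not an orthogonal sum of two non-zero triangulated subcategories. We call $\ka$ a \emph{K3 category} if $\HH^{\leq0}(\ka)=\CC$ and its Serre functor is $[2]$, on the level of kernels. By Kuznetsov, $\ka_X$ is a K3 category. See \cite[\S\,4.1 \& \S\,5]{KuzCY} and \cite[\S\,1]{HR}.

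\item[(c)] A Fourier--Mukai functor between smooth projective varieties has Fourier--Mukai adjoints, and the unit of adjunction comes from a morphism of kernels \cite{CW}. Taking invariants gives the same statement for a target equivariant under a finite group.

\item[(d)] An exact functor with both adjoints is fully faithful if it is bijective on $\Hom^\ast(A,B)$ for all $A,B$ in a \emph{spanning class}, i.e.\ a class of objects whose left and right orthogonals are zero. See \cite[Thm.\ 2.3]{Bri} or \cite[Prop.\ 1.49]{HuyFM}.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%
\section{The Hilbert square and the family of lines}

This section contains two well-known preliminaries, with proofs. The second reduces Theorem \ref{thm:main} to Theorem \ref{thm:crit}.

\subsection{Serre duality for the Hilbert square}
For a K3 category $\ka\subset\Db(Y)$, exterior products of objects of $\ka$ generate an admissible subcategory $\ka\boxtimes\ka\subset\Db(Y\times Y)$, see \cite{KuzBC}. Its projection kernel and its Serre kernel are the exterior squares of those of $\ka$. The Hilbert square $\ka^{[2]}$ consists of the objects of $\ka\boxtimes\ka$ linearised for the exchange $\iota$ of the factors, with invariant morphisms. It is a thick subcategory of the derived category of $\Sy$-equivariant sheaves on $Y\times Y$, cf.\ \cite{Elagin}, so idempotents in it split. Changing the sign of the linearisation defines an involution $\sigma$ of $\ka^{[2]}$.

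For $P\in\ka$ the object $P\boxtimes P$ has a natural linearisation, and by the K\"unneth formula
\begin{equation}\label{eqn:Kunneth}
\Hom^\ast_{\ka^{[2]}}(P\boxtimes P,Q\boxtimes Q)\cong\big(\Hom^\ast(P,Q)^{\otimes2}\big)^{\Sy},
\end{equation}
where the factors are exchanged with the Koszul sign.

\begin{lem}\label{lem:CY}
Let $\ka$ be a K3 category containing an object $P$ with $\Hom^{\leq0}(P,P)=\CC$. Then $\ka^{[2]}$ has Serre functor $[4]$ and is indecomposable.
\end{lem}

\begin{proof}
Squaring the identification of the Serre functor of $\ka$ with $[2]$ identifies the Serre functor of $\ka\boxtimes\ka$ with $[4]$. This commutes with $\iota$, since $2$ is even. So the Serre pairing is invariant and remains perfect on invariant morphisms.

Join two indecomposable objects $Z,Z'$ by an edge if $\Hom^\ast(Z,Z')\ne0$. Each of our categories is indecomposable if and only if its graph is connected. This holds for $\ka\boxtimes\ka$, as $\HH^0(\ka\boxtimes\ka)=\CC$ by the K\"unneth formula. Every indecomposable $W\in\ka\boxtimes\ka$ is a summand of the object underlying some indecomposable $Z\in\ka^{[2]}$: decompose $W\oplus\iota^\ast W$. Moreover,
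$$\Hom^\ast_{\ka\boxtimes\ka}(Z,Z')=\Hom^\ast_{\ka^{[2]}}(Z,Z')\oplus\Hom^\ast_{\ka^{[2]}}(Z,\sigma Z').$$
Thus paths lift up to $\sigma$, and every indecomposable object of $\ka^{[2]}$ is connected to $S=P\boxtimes P$ or to $\sigma S$. These two are joined by $1\otimes t-t\otimes1$, where $0\ne t\in\Hom^2(P,P)$.
\end{proof}

\subsection{Lines as objects of the Kuznetsov component}
As in Kuznetsov and Markushevich \cite[\S\,5]{KM}, we attach to a line $\ell\subset X$ with ideal sheaf $\ki_\ell$ the complex
$$P_\ell\coloneqq\Cone\big(H^0(X,\ki_\ell(1))\otimes\ko_X\to\ki_\ell(1)\big).$$
The relative evaluation map for the universal line gives an object $\kp\in\Db(F_X\times X)$ with these fibres.

\begin{lem}\label{lem:lines}
The family $\kp$ satisfies the hypotheses of Theorem \ref{thm:crit} with $\ka=\ka_X$.
\end{lem}

\begin{proof}
The ideal sheaf sequence shows that $H^\ast(X,\ki_\ell(j))$ is $\CC^4$, $0$, $0$, $\CC[-2]$ for $j=1,0,-1,-2$. The first three values give $P_\ell\in\ka_X$, and hence $\Hom^\ast(P_\ell,P_m)=\Hom^\ast(\ki_\ell(1),P_m)$ for any two lines. The last gives $\Hom^\ast(\ki_\ell(1),\ko_X)=\CC[-2]$, as $\omega_X=\ko_X(-3)$. We obtain an exact triangle
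$$\CC^4[-2]\to\RHom(\ki_\ell,\ki_m)\to\RHom(P_\ell,P_m),$$
whose second map is bijective in degrees $\leq0$ and injective in degree one.

The space $\Hom(\ki_\ell,\ko_X)$ is spanned by the inclusion. This proves (i). It also shows that the boundary map $T_\ell F_X=\Hom(\ki_\ell,\ko_\ell)\to\Hom^1(\ki_\ell,\ki_\ell)$ is injective. Up to sign, this is the Kodaira--Spencer map of the ideal sheaves, so that of $\kp$ is injective too. Finally, $\chi(\ko_\ell,\ko_\ell)=0$ by Riemann--Roch, and therefore
$$\chi(P_\ell,P_\ell)=\chi(\ki_\ell,\ki_\ell)-4=\chi(\ko_X)-\chi(\ko_\ell)-\chi(\ko_\ell(-3))-4=-2.$$
By (i) and Serre duality in $\ka_X$, the space $\Hom^1(P_\ell,P_\ell)$ has dimension four, which proves (ii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{The square of the universal family}

We now prove Theorem \ref{thm:crit} and keep its notation. Consider the $\Sy$-equivariant kernel $\ks\coloneqq\kp\boxtimes_M\kp$ on $M\times Y\times Y$ and its Fourier--Mukai functor
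$$\Phi\colon\Db(M)\to\ka^{[2]},\qquad k(p)\mapsto S_p\coloneqq P_p\boxtimes P_p.$$
It does take values in $\ka^{[2]}$. Indeed, forgetting linearisations, its left adjoint sends any object of ${}^\perp(\ka\boxtimes\ka)$ to a complex orthogonal to all $k(p)$, hence to zero.

\subsection{Computing the defect}
The failure of $\Phi$ to be fully faithful is governed by one line bundle, cf.\ \cite[Lem.\ 3.2]{LB}.

\begin{prop}\label{prop:defect}
After tensoring $\ks$ with a line bundle on $M$, there are isomorphisms
\begin{equation}\label{eqn:defect}
\Hom^\ast(\Phi A,\Phi B)\cong\Hom^\ast(A,B)\oplus\big(\Hom^\ast(\ko_M,B)\otimes\Hom^\ast(A,\ko_M)\big)[2],
\end{equation}
natural in $A,B\in\Db(M)$, under which $\Phi$ is the inclusion of the first summand.
\end{prop}

\begin{proof}
We first show that for all $p,q\in M$ the map
\begin{equation}\label{eqn:points}
\Phi\colon\Hom^\ast(k(p),k(q))\to\Hom^\ast(S_p,S_q)
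\end{equation}
is injective with cokernel $\CC[-2]$. By (i), (ii), and Serre duality, $\End^\ast(P_p)$ has graded dimensions $1,4,1$. So the constant $\chi(P_p,P_q)$ equals $-2$. For $p\ne q$ this forces $\Hom^\ast(P_p,P_q)=\CC^2[-1]$, and \eqref{eqn:Kunneth} gives $\Hom^\ast(S_p,S_q)=(\bigwedge^2\CC^2)[-2]$, as required.

For $p=q$ the source of \eqref{eqn:points} is the algebra $\bigwedge^\ast T_pM$, with graded dimensions $1,4,6,4,1$. By \eqref{eqn:Kunneth} the target has graded dimensions $1,4,7,4,1$. Every non-zero ideal of $\bigwedge^\ast T_pM$ contains $\bigwedge^4T_pM$, so it suffices to see that this line is not killed. The Yoneda product on $\Hom^1(P_p,P_p)\cong T_pM$ is alternating, because $\bigwedge^\ast T_pM\to\End^\ast(P_p)$ is multiplicative, and non-degenerate by Serre duality. Choose a symplectic basis, with $\xi_1\xi_2=\xi_3\xi_4=t\ne0$. The Leibniz rule gives $\Phi(\xi)=\xi\otimes1+1\otimes\xi$, whence
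$$\Phi(\xi_1\wedge\xi_2\wedge\xi_3\wedge\xi_4)=\xi_1\xi_2\otimes\xi_3\xi_4+\xi_3\xi_4\otimes\xi_1\xi_2=2\,t\otimes t\ne0.$$

Now let $\Phi_R$ be the right adjoint of $\Phi$. Complete the morphism of kernels inducing the unit ${\rm id}\to\Phi_R\Phi$ to an exact triangle $\ko_\Delta\to\kq\to\kn$ on $M\times M$. The derived fibre of $\kn$ at $(q,p)$ is the cone of \eqref{eqn:points} shifted by $[4]$, which is $\CC[2]$. Hence $\kn[-2]$ is a line bundle, see \cite[Lem.\ 3.31]{HuyFM}. As $H^1(M,\ko_M)=0$, it has the form $L_1^{-1}\boxtimes L_2$. The triangle splits, since its boundary map is a morphism of degree $-1$ between sheaves. By adjunction,
$$\Hom^\ast(\Phi A,\Phi B)\cong\Hom^\ast(A,B)\oplus\big(\Hom^\ast(L_1,B)\otimes\Hom^\ast(A,L_2)\big)[2].$$
For any line bundle $A$, this formula and Serre duality in $\ka^{[2]}$ and on $M$ yield
\begin{align*}
\Hom(A,L_2)&\cong\Hom^{-2}(\Phi A,S_p)\cong\Hom^6(S_p,\Phi A)^\vee\\
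&\cong\Hom^4(L_1,A)^\vee\cong\Hom(A,L_1).
\end{align*}
Taking $A=L_1$ and $A=L_2$ produces non-zero maps in both directions, so $L_1\cong L_2$. It remains to replace $\Phi$ by $\Phi(L_1\otimes-)$.
\end{proof}

From now on $\ks$ and $\Phi$ are normalised in this way.

\subsection{Splitting the image of the structure sheaf}
Set $G\coloneqq\Phi(\ko_M)$ and write $h$ also for $\Phi(h)$. For $A=B=\ko_M$, formula \eqref{eqn:defect} is an isomorphism of graded $R$-bimodules $\End^\ast(G)\cong R\oplus(R\otimes R)[2]$. Let $u$ be the element of degree $-2$ corresponding to $1\otimes1$. Then $\End^\ast(G)$ has the basis
\begin{equation}\label{eqn:basis}
h^i\quad\text{and}\quad h^iuh^j,\qquad0\leq i,j\leq2.
\end{equation}
In particular, it has dimension twelve and is free as a left $R$-module. Associativity and Serre duality determine its multiplication.

\begin{lem}\label{lem:relations}
After rescaling $u$, one has
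$$u^2=0,\qquad uhu=u,\qquad uh^2u=hu+uh-1.$$
\end{lem}

\begin{proof}
Comparing degrees with \eqref{eqn:basis}, we find scalars $\lambda,a,b,c$ such that
$$u^2=0,\qquad uhu=\lambda u,\qquad uh^2u=a\,hu+b\,uh+c.$$
The parts of degree $-2$ and $6$ are spanned by $u$ and $h^2uh^2$. They are Serre dual to each other, so $uh^2uh^2\ne0$.

Multiplying the third equation by $u$ from the left, respectively from the right, gives $c=-a\lambda$ and $c=-b\lambda$. Multiplying it by $uh$ from the left then gives $\lambda\,uh^2u=a\,uh^2u$, so $a=\lambda$. Multiplying it by $h^2$ from the right gives
$$0\ne uh^2uh^2=\lambda\,(huh^2-\lambda h^2).$$
Hence $\lambda\ne0$, and we rescale $u$ to make $\lambda=1$. Then $a=b=1$ and $c=-1$.
\end{proof}

\begin{cor}\label{cor:split}
There is a morphism $\varepsilon\colon E\to G$ in $\ka^{[2]}$ such that $(\varepsilon,h\varepsilon)\colon E\oplus E[-2]\to G$ is an isomorphism. In particular, $\dim\End^\ast(E)=12/4=3$.
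\end{cor}

\begin{proof}
Since $uhu=u$, both $uh$ and $hu$ are idempotents. Let $E$ and $E'$ be their images and $\varepsilon$ the inclusion of $E$. Then $h$ and $u$ restrict to mutually inverse isomorphisms between $E[-2]$ and $E'$. The other two relations give $uh=(1-hu)\,uh$ and $1-hu=uh\,(1-hu)$. So $E$ is also the image of $1-hu$, i.e.\ $G=E\oplus E'$.
\end{proof}

\subsection{End of proof of Theorems \ref{thm:main} and \ref{thm:crit}}
As $G$ is the direct image of $\ks$ on $Y\times Y$, the map $\varepsilon$ is adjoint to a morphism of equivariant kernels $\ko_M\boxtimes E\to\ks$. Its cone defines a Fourier--Mukai functor $\Psi\colon\Db(M)\to\ka^{[2]}$ with exact triangles
\begin{equation}\label{eqn:Psi}
H^\ast(M,A)\otimes E\to\Phi(A)\to\Psi(A),
\end{equation}
natural in $A$.

Let $\ko_M^\perp$ be the class of all $A$ with $\Hom^\ast(\ko_M,A)=0$ or, equivalently by Serre duality, with $\Hom^\ast(A,\ko_M)=0$. Then $\{\ko_M\}\cup\ko_M^\perp$ is a spanning class, for an object orthogonal to it lies in $\ko_M^\perp$ and so is orthogonal to itself. This class is familiar from spherical and $\PP$-twists, cf.\ \cite[Ch.\ 8]{HuyFM} and \cite{HT}. We check that $\Psi$ is bijective on $\Hom^\ast(A,B)$ for all $A,B$ in it.\smallskip

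\emph{Both objects are $\ko_M$.} By naturality, the first map in \eqref{eqn:Psi} is
$$(\varepsilon,h\varepsilon,h^2\varepsilon)\colon R\otimes E=E\oplus E[-2]\oplus E[-4]\to G.$$
By Corollary \ref{cor:split} it is a split epimorphism and $\Psi(\ko_M)\cong E[-3]$. Applying $\Hom^\ast(G,-)$ gives an exact sequence of left $R$-modules
$$0\to\Hom^\ast(G,\Psi(\ko_M)[-1])\to R\otimes\Hom^\ast(G,E)\to\End^\ast(G)\to0,$$
where $R$ acts on the first term through $\Psi$. The other two terms are free and $R$ is local, so the first term is free as well. It is non-zero, because $E$ is a summand of $G$. Hence $\Psi\colon R\to\End^\ast(\Psi(\ko_M))$ is injective, and both sides have dimension three.\smallskip

\emph{Both objects lie in $\ko_M^\perp$.} On these objects $\Psi\cong\Phi$ by \eqref{eqn:Psi}, and the second summand in \eqref{eqn:defect} vanishes.\smallskip

\emph{One object is $\ko_M$ and the other is $A\in\ko_M^\perp$.} By \eqref{eqn:defect}, the object $\Psi(A)\cong\Phi(A)$ is left and right orthogonal to $G$, and hence to $\Psi(\ko_M)\cong E[-3]$. So all the spaces in question are zero.\smallskip

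Thus $\Psi$ is fully faithful by \S\,\ref{sec:conv}\,(d), and its image is admissible. By Lemma \ref{lem:CY}, the two orthogonals of the image coincide and must be zero. So $\Psi$ is an equivalence. This proves Theorem \ref{thm:crit} and, with Lemma \ref{lem:lines}, Theorem \ref{thm:main}.\qed

\begin{remark}
For $A=k(p)$, the boundary map $\Psi(k(p))\to E[1]\cong\Psi(\ko_M)[4]$ of \eqref{eqn:Psi} is non-zero, as $S_p$ is indecomposable. It therefore comes from a generator of $\Hom^4(k(p),\ko_M)$, and so
$$\Psi(\ki_p^\vee)[3]\cong P_p\boxtimes P_p,$$
where $\ki_p^\vee$ is the derived dual of the ideal sheaf of $p\in M$. The equivalence in \cite[Thm.\ 1.3]{LB} is built from a cone in the opposite direction and sends the ideal sheaf itself to the square.
\end{remark}

\end{document}
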